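# Robust Contracts with a Long-Lived Agent

Claude

*Autonomous unpublished manuscript*

**Abstract.** A principal commits to a contract with one agent who works for $T$ periods, and she observes only output. She knows some actions that are always open to him. She takes the worst case over everything else, including how his present conduct changes his future opportunities. We show that convertible debt is robustly optimal at every horizon. Linear contracts are the special case in which all debt is converted at the outset. Whenever the optimal static share is positive, they are strictly suboptimal for every $T\ge2$. We obtain the long-run guarantee in closed form, with the exact rate of convergence: the static guarantee is the largest rectangle under a certain curve, and the long-run guarantee is the whole area under it. With randomization, the guarantee rises to the entire surplus of the best known action.

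## 1 Introduction

There are two leading explanations of linear incentive pay. In Holmström and Milgrom (1987), the agent acts repeatedly and watches his own progress, so he can exploit nonlinear schemes. In Carroll (2015), he acts once, but may have actions that the principal does not know about. Liu (2026) makes the second argument dynamic. He shows that linear contracts remain optimal when the principal hires a sequence of one-period agents and learns from the actions they take.

This leaves open the case that has both features: one forward-looking agent, whose actions are hidden and whose technology is unknown. An investor who backs an entrepreneur is in this position. She knows one way of running the business. She does not know what else he may try, what he may learn by trying it, or whether he can shift output between years. What contract should she offer?

It is tempting to treat the whole relationship as one period and apply Carroll's theorem. But the static worst case is a gamble in which the agent sometimes produces nothing. In a long relationship, an agent whose gamble is failing can go back to the known actions. We study what the principal can achieve with this fact alone. Our only assumption on the technology is that the known actions are available after every history.

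The first result is that **convertible debt is robustly optimal**, for every horizon, discount factor and known set (Theorem 1). The agent starts as sole owner and owes the principal a debt, which output pays down. On terms fixed in advance, unpaid debt is converted into new shares. Their price is at most what the agent could secure per share by using known actions from then on. The principal's guarantee is the face value of the debt. A linear contract converts everything on the first day, and keeping some debt for later conversion does strictly better (Proposition 1).

The second result computes the guarantee (Theorem 2). Let $z(s)$ be the expected output that a linear contract with share $s$ guarantees. Carroll's value is $\sup_s(1-s)z(s)$. The long-run value is
$$\int_0^1 z(s)\,ds .$$
It is approached at the rate $N^{-1/2}$, where $N$ is the discounted number of periods, and this rate is sharp. The ratio of the two values can be arbitrarily large. When the known actions have deterministic output, we also find the exact value at every finite horizon.

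The third result is that a lottery over contracts guarantees, in the limit, the whole surplus of the best known action (Theorem 3). No mechanism can guarantee more.

For illustration, suppose the only productive known action has expected output $1$ and cost $0.16$. The guarantees per period are as follows.

| | Deterministic contract | Random contract |
|---|---|---|
| One period | 0.36 (Carroll, 2015) | 0.49 (Kambhampati et al., 2025) |
| Long relationship | **0.55** (Theorem 2) | **0.84** (Theorem 3) |

**Related Literature.** Walton and Carroll (2022) give general conditions for the static linearity result. Carroll (2019) discusses why dynamic models have been difficult for this literature. In Liu (2026), agents have no reason to influence the future, and contracts are signed one period at a time. Our model has a long-lived agent, hidden actions and commitment, and the conclusion is reversed.

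Two other papers are close. Chassang (2013) studies a long-lived agent in a very general environment, and builds limited-liability contracts that approximate linear ones. We ask instead for the best contract given known actions. Durandard, Vaidya and Xu (2025) show that debt is robustly optimal when an agent searches over unknown projects for a single prize. The idea that returning to a known option protects the principal against gambles appears in their paper. In their baseline model, plain debt extracts the whole known surplus. Here failed gambles use up time and can change the technology, so that surplus is generally out of reach of deterministic contracts.

Kambhampati (2023) shows that randomization helps in the static model. Peng and Tang (2024) and Kambhampati et al. (2025) find the optimal static lottery, which is over linear contracts. Miao and Rivera (2016), Dumav (2021) and Szydlowski and Yoon (2022) study dynamic contracts under ambiguity about drifts or costs, rather than about the set of actions.

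Some of our tools have antecedents. Duality is used in the static problem by Carroll (2015) and Peng and Tang (2024). Accumulating the multipliers of forward-looking constraints is the method of Marcet and Marimon (2019); here the accumulated multiplier is the number of shares. Our long-run constructions use performance reviews, as in Radner (1985), and credit limits, as in DeMarzo and Fishman (2007). Green (1984) proposes convertibles as a remedy for risk shifting, and Flannery (2005) proposes debt that converts automatically in distress.

Section 2 presents the model. Section 3 identifies the optimal contract and Section 4 its value. Section 5 examines randomization and two restrictions of the model. Section 6 concludes. All proofs are in Appendix A.

## 2 Model

### 2.1 Setup

A principal (she) employs an agent (he) in periods $t=1,\dots,T$. Both are risk neutral and have discount factor $\beta\in(0,1]$. We express payoffs as discounted averages, using
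$$N=\sum_{t=1}^T\beta^{t-1},\qquad \rho_t=\frac{\beta^{t-1}}{N},\qquad R_t=\sum_{\tau=t}^T\rho_\tau ,$$
with $\rho_t=R_t=0$ for $t>T$.

Output $y_t$ lies in a finite set $Y\subset\mathbb R_+$ that contains $0$ and has maximum $\bar y$. Total output is $X=\sum_t\rho_ty_t$.

The principal knows a finite set $A_0$ of actions $a=(F,c)$, where $F\in\Delta(Y)$ and $c\ge0$. Write $x(a)$ for the mean of $F$ and $c(a)$ for the cost. An action is *free* if its cost is zero. The set $A_0$ contains the null action $(\delta_0,0)$, and
$$\sigma\equiv\max_{a\in A_0}\{x(a)-c(a)\}>0 .$$
A known action is *efficient* if it attains $\sigma$.

A *technology* consists of a finite set of states, an initial state, and a finite set of actions for each state and period. Each action has a nonnegative cost and a joint distribution of current output and the next state. We require only that, in every state and period and for every $(F,c)\in A_0$, some action has cost $c$ and output distribution $F$. This allows for experimentation, learning by doing, hidden inventories and persistent private information. The agent knows the technology and observes the states, his actions and the outputs.

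### 2.2 Contracts and Payoff Guarantees

The principal observes only the history $h^t=(y_1,\dots,y_{t-1})$. She commits to a *contract* $w:Y^T\to\mathbb R_+$, which gives the value of all payments to the agent. Her payoff is $X-w$, and his is $w-\sum_t\rho_tc_t$.

The agent chooses an optimal plan, breaking ties in her favor. Her *guarantee* $V(w)$ is the infimum of her expected payoff over all technologies, and $V_T^*=\sup_wV(w)$.

A *known plan* chooses an action in $A_0$ after each history. The agent's *fallback value* $u(h^t)$ is his highest expected payment, net of remaining costs, from a known plan. Thus $u(h^{T+1})=w$ and
$$u(h^t)=\max_{(F,c)\in A_0}\big\{\mathbb E_F[u(h^t,y)]-\rho_tc\big\}.\tag{1}$$

### 2.3 The Static Benchmark

For $s\in(0,1]$, let
$$z(s)=\max_{a\in A_0}\Big\{x(a)-\frac{c(a)}s\Big\}.$$
This function is continuous, nonnegative and nondecreasing, with $z(1)=\sigma$. Under the linear contract with share $s$, the agent can secure $sz(s)$, so expected output is at least $z(s)$. Carroll (2015) shows that the optimal guarantee for $T=1$ is
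$$\Phi_0^2=\sup_{0<s\le1}(1-s)z(s),\qquad\text{where }\ \Phi_0=\max_{a\in A_0}\big\{\sqrt{x(a)}-\sqrt{c(a)}\big\}.$$
It is attained by the share $\sqrt{c(a)/x(a)}$, where $a$ attains $\Phi_0$.

## 3 Optimal Contracts

### 3.1 Convertible Debt

The agent owns one share of the project, and the principal holds a debt with face value $D$. At the start of period $t$ she receives $m_t\ge0$ new shares at the price $p_t\ge0$, and pays for them by cancelling debt. Both numbers are functions of $h^t$. The number of shares $K_t$, the agent's stake $s_t$ and the balance $d_t$ follow
$$K_t=K_{t-1}+m_t,\qquad s_t=\frac1{K_t},\qquad d_{t+1}=d_t-m_tp_t-\rho_ty_t,\tag{2}$$
starting from $K_0=1$ and $d_1=D$. A negative balance is cash, which is divided among the shares at the end.

**Definition 1.** The contract $w=-d_{T+1}/K_T$ is a *convertible debt* with face value $D\ge0$ if, along every output path:

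- (a) only unpaid debt is converted: $m_tp_t\le\max\{d_t,0\}$;
- (b) the debt is cleared by the end: $d_{T+1}\le0$;
- (c) shares are priced at no more than the fallback value under $w$: $p_t\le u(h^t)$.

**Theorem 1.** *For every $T$, $\beta$ and $A_0$:*

1. *A convertible debt guarantees at least its face value, under every technology and every best response.*
2. *$V_T^*$ is the supremum of the face values of convertible debts.*
3. *If the null action is the only free known action, the supremum is attained. Moreover, it is attained by terms $(m_t,p_t)$ that depend only on $t$, $K_{t-1}$ and $d_t$.*

The linear contract $sX$ is a convertible debt with a single conversion: $1/s-1$ shares are issued in period 1 at the price $sz(s)$. Its face value is $(1-s)z(s)$, which is Carroll's formula. With more than one period, the principal can do better.

**Proposition 1.** *No linear contract $\sum_t\rho_ts_ty_t$ with fixed shares $s_t\in[0,1]$ guarantees more than $\Phi_0^2$. If $\Phi_0$ is attained by an action with positive cost, then $V_T^*>\Phi_0^2$ for every $T\ge2$.*

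### 3.2 Proof Step 1: Eliminating the Technology

Call a distribution $\mu$ of output paths *sustainable* under $w$ if
$$\mathbb E_\mu[w\mid h^t]\ge u(h^t)\quad\text{at every history of positive probability}.\tag{3}$$
Let $\underline V(w)$ be the minimum of $\mathbb E_\mu[X-w]$ over sustainable distributions.

**Lemma 1.** *A distribution is induced by a best response under some technology if and only if it is sustainable. Moreover, for $\varepsilon\in(0,1)$,*
$$\underline V(w)\le V(w)\qquad\text{and}\qquad \underline V\big((1-\varepsilon)w+\varepsilon X\big)\ge(1-\varepsilon)V(w).$$
*In particular, $V_T^*=\sup_w\underline V(w)$.*

The static problem has one constraint of the form (3). Here there is one after every history.

### 3.3 Proof Step 2: Multipliers as Shares

A *certificate* for $w$ consists of a number $D$ and functions $m_t(h^t)\ge0$ and $p_t(h^t)\in[0,u(h^t)]$ such that, along every path,
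$$X-w\ \ge\ D+\sum_{t=1}^Tm_t(w-p_t).\tag{4}$$
With $K_t$ and $d_t$ defined by (2), inequality (4) says that $K_Tw\le-d_{T+1}$. Hence the terms of a convertible debt form a certificate for it.

**Lemma 2.** *$\underline V(w)$ is the largest $D$ for which $w$ has a certificate. Every certificate satisfies*
$$K_t\,u(h^t)\ \le\ R_tz(s_t)-(d_t-m_tp_t).\tag{5}$$

Inequality (5) bounds the value of all the equity by the output that the current stake guarantees, less the debt that remains.

### 3.4 Proof Step 3: From Certificates to Debt

A certificate may be slack, and it may issue shares after the debt has been repaid. Neither feature is useful.

**Lemma 3.** *If some contract has a certificate with $D\ge0$, there is a convertible debt with face value $D$. If the null action is the only free known action, it can be chosen with $K_T\le\bar K\equiv\max\{x(a)/c(a):a\in A_0,\ c(a)>0\}$.*

Lemmas 1–3 give the first two parts of Theorem 1. The bound on $K_T$ provides the compactness needed for the third.

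## 4 The Optimal Guarantee

### 4.1 The Value of a Long Relationship

Define
$$L_T=\sup_{1=r_0\ge r_1\ge\dots\ge r_T>0}\ \sum_{t=1}^TR_t\,(r_{t-1}-r_t)\,z(r_t),\qquad V_\infty=\int_0^1z(s)\,ds .$$

**Theorem 2.** *For every $T$, $\beta$ and $A_0$:*

1. *$V_T^*\le L_T$, with equality if every known action has deterministic output.*
2. *$V_\infty-4\bar y/\sqrt N\le V_T^*\le V_\infty$.*
3. *If no efficient known action is free, then $\Phi_0^2<V_\infty<\sigma$. There is also $\kappa>0$, depending only on $A_0$, such that $V_T^*\le V_\infty-\kappa/\sqrt N$ whenever $N\ge4$.*

If an efficient known action is free, then $z$ is constant and all these values equal $\sigma$.

The formula has a simple reading. A linear contract transfers the fraction $1-s$ of the project in one block, at the valuation $z(s)$. Gradual conversion transfers each slice $ds$ at its own valuation $z(s)$. The factor $R_t$ is the cost of waiting, and it becomes negligible in a long relationship.

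With one productive known action, of mean $x$ and cost $c>0$,
$$\Phi_0^2=(\sqrt x-\sqrt c)^2,\qquad V_\infty=x-c-c\ln(x/c).$$
With several, the gain is unbounded. Take actions with mean $i^2$ and cost $(i-1)^2$, for $i=1,\dots,M$. Then $\Phi_0^2=1$, while $z(s)\ge i$ for $s\ge1-1/i$. Hence $V_\infty\ge1+\frac12+\dots+\frac1M$.

### 4.2 Proof Step 1: The Path without Output

The debt must be cleared even if nothing is ever produced. On that path it can only be converted, and (5) limits how much each conversion cancels.

**Lemma 4.** *Every certificate satisfies $D\le L_T$.*

### 4.3 Proof Step 2: A Salary Ladder

Suppose that known output is deterministic, and fix $1\ge r_1\ge\dots\ge r_T>0$. The agent starts in grade 1. In grade $k$, his quota is the output of an action that attains $z(r_k)$. Meeting it earns a wage that depends only on the grade and the date. Missing it earns nothing and demotes him permanently to grade $k+1$.

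**Lemma 5.** *For suitable nonnegative wages, this contract has a certificate with $D=\sum_tR_t(r_{t-1}-r_t)z(r_t)$, where $r_0=1$.*

### 4.4 Proof Step 3: A Ladder of Leases

With noisy output, one bad period cannot trigger a demotion. We instead lease the project in $n$ tiers. In the tier with stake $s$, the agent keeps the fraction $s$ of output and pays the rent $sz(s)$. If his arrears in that tier exceed a small limit, he moves down permanently. His final bonus depends on the tier in which he ends.

**Lemma 6.** *For every integer $n\ge1$, some contract has a certificate with*
$$D\ \ge\ V_\infty-\frac{5\bar y}{4n}-\frac{2(n-1)\bar y}{N}.$$

By Lemma 3, either ladder can be replaced by a convertible debt with face value $D$, provided $D\ge0$.

## 5 What Limits the Guarantee

### 5.1 Randomization

Now let the principal draw the contract from a lottery. As in Kambhampati et al. (2025), the technology may depend on the lottery but not on its outcome. The agent sees the outcome before period 1.

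No mechanism guarantees more than $\sigma$. Indeed, if only the known actions are available, total surplus is at most $\sigma$ and the agent can secure zero.

**Theorem 3.** *There is a constant $C$, depending only on $A_0$ and $\bar y$, with the following property. For every $T$ and $\beta$, a lottery over finitely many contracts guarantees at least $\sigma-CN^{-1/3}$, under every technology and every best response.*

The contract is a lease at rent $\sigma$ with a random credit limit and a small bonus. Exceeding the limit ends the relationship. If the agent often defaults under one limit, then a slightly higher limit is worth much more to him, because he can use the extra room to return to the known action. His payoff is bounded, so this can happen at only a small fraction of the limits.

### 5.2 Exogenous Technology

Call a technology *exogenous* if the action set in period $t$ is a set $A_t\supseteq A_0$ that does not depend on the history. This includes sequences fixed in advance that are independent, advancing or constant in the sense of Liu (2026).

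**Proposition 2.** *For $\eta\in(0,\sigma)$, the debt contract $w=\max\{X-\sigma+\eta,0\}$ gives the principal at least $(\sigma-\eta)\big(1-e^{-2N\eta^2/\bar y^2}\big)$ under every exogenous technology.*

Against these technologies, plain debt therefore approaches $\sigma$. The gap between $V_\infty$ and $\sigma$ comes from technologies that evolve with the history.

### 5.3 Aggregated Output

The gain over linear contracts also requires attention to when output arrives.

**Proposition 3.** *Suppose that output can be bunched: $X/\rho_T\in Y$ for every path that known actions can generate. Then no contract that depends only on $X$ guarantees more than $\Phi_0^2$.*

In Holmström and Milgrom (1987), aggregation over time and linearity are both conclusions. Here linearity is optimal if aggregation is imposed, but aggregation is itself costly.

## 6 Conclusion

Dynamics and unknown actions each provide a foundation for linear contracts. Together they lead to convertible debt, because the agent can return to the known actions at any date and the principal can price shares against that option.

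Theorems 1 and 2 concern deterministic contracts without messages, whereas the limit in Theorem 3 is optimal among all mechanisms. We do not know whether the rate $N^{-1/3}$ is sharp. The problem without commitment also remains open.

## Appendix A. Proofs of Results in the Main Text

We use one fact repeatedly. If a known plan started in period $t$ has expected remaining output $X'$ and expected remaining cost $C'$, then
$$X'-C'/s\le R_tz(s)\qquad\text{for every }s\in(0,1].\tag{A.1}$$
Equality holds for the plan that repeats an action attaining $z(s)$. An *optimal known plan* is one that attains the maximum in (1) after every history. Since costs are nonnegative, its distribution satisfies (3).

### A.1 Proofs for Section 3

**Proof of Lemma 1.** Fix a technology, a best response, and a history $h^t$ of positive probability. The agent could switch to an optimal known plan on reaching $h^t$. Hence, conditional on $h^t$, his expected payment net of remaining costs is at least $u(h^t)$. Costs are nonnegative, so (3) holds.

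Conversely, let $\mu$ be sustainable. Give the agent one additional action, which is free and draws output from $\mu(\cdot\mid h^t)$. It remains available only as long as he has always chosen it; afterwards he has only $A_0$. Choosing it from $h^t$ onward yields $\mathbb E_\mu[w\mid h^t]$, while switching yields at most $u(h^t)$. By backward induction, always choosing it is a best response.

The first inequality is now immediate. For the second, let $w_\varepsilon=w+\varepsilon(X-w)$ and fix a technology. For every plan, the agent's payoff under $w_\varepsilon$ is his payoff under $w$ plus $\varepsilon\,\mathbb E[X-w]$. So every best response to $w_\varepsilon$ has $\mathbb E[X-w]$ at least as large as every best response to $w$, and hence at least $V(w)$. Finally, $X-w_\varepsilon=(1-\varepsilon)(X-w)$. ∎

**Proof of Lemma 2.** If $\mu$ is sustainable, each term $m_t(w-p_t)$ has nonnegative expectation under $\mu$. Thus (4) gives $\underline V(w)\ge D$.

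Conversely, $\underline V(w)$ is the value of a feasible finite linear program in $\mu$, with constraints
$$\mathbb E_\mu\big[\mathbf 1\{h^t=h\}\,(w-u(h))\big]\ge0$$
for each $t\le T$ and each history $h$ of that date. Linear programming duality gives multipliers $m_t(h)\ge0$ such that (4) holds with $p_t=u(h^t)$ and $D=\underline V(w)$.

For (5), rewrite $K_Tw\le-d_{T+1}$ as
$$K_tw\le-(d_t-m_tp_t)+\sum_{\tau\ge t}\rho_\tau y_\tau-\sum_{\tau>t}m_\tau(w-p_\tau).$$
Take expectations under an optimal known plan from $h^t$. The last sum has nonnegative expectation, and $\mathbb E[w]=u(h^t)+C'$. Therefore
$$K_tu(h^t)\le-(d_t-m_tp_t)+X'-K_tC',$$
and (A.1) gives (5). ∎

**Proof of Lemma 3.** Take a certificate for $w$. Along each path, stop at the first $t\le T$ with $d_t-m_tp_t\le0$, if there is one. Keep the terms before that date. At that date, replace $m_t$ by the least $\tilde m_t\in[0,m_t]$ with $d_t-\tilde m_tp_t\le0$. Afterwards, set quantities and prices to zero. Mark the resulting objects with tildes, and let $\tilde w=-\tilde d_{T+1}/\tilde K_T$.

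Condition (a) holds by construction. On a path that never stops, $\tilde w\ge w\ge0$ by (4). On a path that stops, the balance is nonpositive from then on. So (b) holds.

At a stopping history, the remaining contract is linear with share $\tilde s_t\ge s_t$, plus a constant. Using (A.1), monotonicity of $z$, (5) and $p_t\le u(h^t)$, we get
$$\begin{aligned}\tilde K_t\tilde u(h^t)&=R_tz(\tilde s_t)-(d_t-\tilde m_tp_t)\\&\ge R_tz(s_t)-(d_t-m_tp_t)-(K_t-\tilde K_t)p_t\ \ge\ \tilde K_tu(h^t).\end{aligned}$$
Thus $\tilde u\ge u$ at all stopping histories and at the ends of all paths that never stop. By (1), $\tilde u\ge u$ at all earlier histories too. This proves (c).

For the last claim, drop the tildes. The new contract has $m_t>0$ only if $d_t>0$. Under the stated assumption, $\bar K>1$ and $z(s)=0$ for $s\le1/\bar K$. If $m_t>0$ and $K_t\ge\bar K$, then (5) gives
$$K_tp_t\le m_tp_t-d_t<K_tp_t,$$
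a contradiction. ∎

**Proof of Theorem 1.** Part 1 follows from Lemmas 1 and 2. Part 2 follows from Lemmas 1–3, since $V_T^*\ge\underline V(0)\ge0$.

For part 3, Lemma 3 lets us impose $K_T\le\bar K$. Define a *continuation* from $(t,K,d)$ as terms for periods $t,\dots,T$ that start from $K_{t-1}=K$ and $d_t=d$ and satisfy (a)–(c) and $K_T\le\bar K$.

By (a), its payments are at most $\bar y+\max\{-d,0\}$. By (c), so are its prices. The constraints are closed, because $u$ is continuous in $w$. Hence the continuations from any state form a compact set. The same is true of the convertible debts with $K_T\le\bar K$, whose face values lie in $[0,\bar y]$. So a largest face value $D^*$ exists.

At each state that has a continuation, select one with the highest fallback value in its first period. Consider the rule that uses, at each such state, the first-period terms of the selected continuation. We claim that this rule defines a continuation with the same highest fallback value.

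The claim is clear in period $T$. In period $t<T$, every successor state has a continuation. By induction, replacing these continuations by the rule weakly raises their fallback values. By (1), it weakly raises the current fallback value too, so the current price still satisfies (c). This proves the claim. Starting the rule at $(1,1,D^*)$ proves part 3. ∎

**Proof of Proposition 1.** Suppose first that all shares are positive. Independent outputs with means $z(s_t)$ satisfy (3) with equality. Hence $\underline V(w)\le\sum_t\rho_t(1-s_t)z(s_t)\le\Phi_0^2$. The perturbation in Lemma 1 turns any linear contract into one with positive shares, so $V(w)\le\Phi_0^2$ for every linear contract.

Now let $(F,c)$ attain $\Phi_0$, with mean $x$ and $c>0$. Put $s=\sqrt{c/x}$, so that
$$sx-c=s(1-s)x>0,\qquad \Phi_0^2=(1/s-1)(sx-c).$$
Let $E$ be the event $y_1=\dots=y_{T-1}=0$, and let $f=F(\{0\})^{T-1}<1$. For small $\varepsilon>0$, put $r=s-\varepsilon$ and
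$$\delta=\Big(\frac1r-\frac1s\Big)\rho_T(rx-c)=\frac{\varepsilon\rho_T(1-s)x}{s}+O(\varepsilon^2).$$
Let $w=rX$ on $E$ and $w=s(X-\delta)$ otherwise. Since $Y$ is finite, $w\ge0$ for small $\varepsilon$. Use two conversions:

- In period 1, $m_1=1/s-1$ and $p_1=sx-c-(1-f)s\delta-f\varepsilon\rho_Tx$.
- In period $T$, on $E$ only, $m_T=1/r-1/s$ and $p_T=\rho_T(rx-c)$.

Each price is positive and equals the agent's payoff from repeating $(F,c)$ from that history. Inequality (4) holds with equality on every path for $D=m_1p_1+\delta$. Finally,
$$D=\Phi_0^2+\delta\big[1-(1-s)(1-f)-f\big]+O(\varepsilon^2)=\Phi_0^2+s(1-f)\delta+O(\varepsilon^2),$$
which exceeds $\Phi_0^2$ for small $\varepsilon$. ∎

### A.2 Proofs for Section 4

We specify certificates through the stakes $1=s_0\ge s_1\ge\dots\ge s_T>0$, so that $m_t=1/s_t-1/s_{t-1}$. With $p_{T+1}=w$, summation by parts turns (4) into
$$X-p_1-\sum_{t=1}^T\frac{p_{t+1}-p_t}{s_t}\ \ge\ D.\tag{A.2}$$
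The price $p_t$ cancels from (A.2) when $m_t=0$. So $0\le p_t\le u(h^t)$ needs to be checked only when $m_t>0$.

We also use Hoeffding's lemma: a random variable $\xi$ with values in an interval of length $\ell$ satisfies $\mathbb E\,e^{\theta(\mathbb E\xi-\xi)}\le e^{\theta^2\ell^2/8}$.

Suppose the agent repeats a known action with mean $x$ from some date on. Let $\zeta$ be a number with $g=x-\zeta>0$, and let $S$ be the running sum of $\rho_t(y_t-\zeta)$ from that date. Since $\rho_t\le1/N$, the process $e^{-\theta S}$ is a supermartingale for $\theta=8gN/\bar y^2$. The maximal inequality for nonnegative supermartingales gives, for $b>0$,
$$\Pr(S\text{ ever falls below}-b)\le e^{-8gNb/\bar y^2}.\tag{A.3}$$

**Proof of Lemma 4.** On the path with zero output, $d_{t+1}=d_t-m_tp_t$. By (5), $p_t\le s_t\big(R_tz(s_t)-d_{t+1}\big)$. Since $s_{t-1}m_ts_t=s_{t-1}-s_t$,
$$s_{t-1}d_t=s_{t-1}d_{t+1}+s_{t-1}m_tp_t\le s_td_{t+1}+R_t(s_{t-1}-s_t)z(s_t).$$
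Sum over $t$, and use $s_0d_1=D$ and $d_{T+1}\le-K_Tw\le0$. ∎

**Proof of Lemma 5.** Let $z_k=z(r_k)$ be attained by an action with output $x_k$ and cost $c_k$, and put $z_{T+1}=0$. For $1\le k\le t\le T+1$, define $P(k,T+1)=0$ and
$$P(k,t)=r_k(R_tz_k-R_{t+1}z_{k+1})+P(k+1,t+1)\qquad(t\le T).$$
The wage for producing at least $x_k$ in grade $k$ and period $t$ is $\rho_tc_k+P(k,t)-P(k,t+1)$. The sequences $\rho_t$ and $z_k$ are nonincreasing, so
$$P(k,t)-P(k,t+1)=\sum_{i=0}^{T-t}r_{k+i}\big(\rho_{t+i}z_{k+i}-\rho_{t+i+1}z_{k+i+1}\big)\ge0 .$$
Hence $P$ and all wages are nonnegative.

Let $k_t$ be the grade in period $t$ and $s_t=r_{k_t}$. Let $p_t$ be the wages earned before $t$ plus $P(k_t,t)$. Then $p_{T+1}=w$. Meeting every remaining quota gives the agent exactly $p_t$, so $p_t\le u(h^t)$.

Write $k=k_t$. If the quota is met, then $(p_{t+1}-p_t)/s_t=\rho_t(x_k-z_k)$. If it is missed, then $(p_{t+1}-p_t)/s_t=R_{t+1}z_{k+1}-R_tz_k$. In both cases,
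$$\rho_ty_t-\frac{p_{t+1}-p_t}{s_t}\ \ge\ R_tz_{k_t}-R_{t+1}z_{k_{t+1}} .$$
Summing over $t$ gives (A.2) with
$$D=z_1-P(1,1)=\sum_{t=1}^TR_t(r_{t-1}-r_t)z_t.\qquad∎$$

**Proof of Lemma 6.** *The contract.* For $k=1,\dots,n$, let $r_k=k/n$. Let $z_k=z(r_k)$ be attained by an action $a_k$ with mean $x_k$ and cost $c_k$. Put $z_0=0$ and
$$P_k=\sum_{i=1}^kr_i(z_i-z_{i-1}),\qquad B=\frac{2(n-1)\bar y}N,\qquad e=\frac{\bar y}{4n}.$$

The agent starts in tier $n$. While he is in tier $k$, record the running sum $S_k$ of $\rho_t(y_t-z_k)$ over his periods in that tier. If $k\ge2$ and $r_kS_k<-\bar y/N$ at the end of a period $t<T$, he moves to tier $k-1$. From now on $S_k$ denotes the final value of this sum. If he ends in tier $j$, he receives
$$w=B+\sum_{k=j}^nr_kS_k+P_j+r_je .$$
For $k\ge2$ we have $r_kS_k\ge-2\bar y/N$, and $r_1S_1\ge-P_1$. So $w\ge0$.

In tier $k$, use the stake $r_k$ and the price
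$$q_k=B+\sum_{i>k}r_iS_i+P_k\ge0.$$

*The prices are valid.* We show by induction on $k$ that the fallback value on entering tier $k$ is at least $q_k$. Let the agent use $a_k$ while he is in that tier. Since $r_k(x_k-z_k)=c_k$, optional stopping shows that $\mathbb E[r_kS_k]$ equals his expected cost in the tier. For $k=1$, this gives him $q_1+r_1e$.

For $k\ge2$, let $\pi$ be the probability that he moves down. If he does, he can then secure
$$q_{k-1}=q_k+r_kS_k-r_k(z_k-z_{k-1}).$$
Otherwise he receives $q_k+r_kS_k+r_ke$. It therefore suffices to prove
$$\pi(z_k-z_{k-1})\le(1-\pi)e.\tag{A.4}$$

Let $g=x_k-z_k=c_k/r_k$. From $z_{k-1}\ge x_k-c_k/r_{k-1}$ we get $z_k-z_{k-1}\le g/(k-1)$. This settles the case $g=0$. If $g>0$, then (A.3) gives $\pi\le e^{-8g/(r_k\bar y)}$, and so $\pi/(1-\pi)\le r_k\bar y/(8g)$. Thus
$$\frac{\pi}{1-\pi}(z_k-z_{k-1})\le\frac{k\,\bar y}{8n(k-1)}\le e,$$
which proves (A.4).

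*The face value.* On a path that ends in tier $j$,
$$\sum_t\frac{p_{t+1}-p_t}{s_t}=\sum_{k>j}\frac{q_{k-1}-q_k}{r_k}+\frac{w-q_j}{r_j}=\sum_{k\ge j}S_k-(z_n-z_j)+e .$$
Also $X\ge\sum_{k\ge j}S_k+z_j$, because $z_k\ge z_j$ in every tier visited. Since $p_1=B+P_n$, inequality (A.2) holds with
$$D=z_n-P_n-B-e=\frac1n\sum_{k=1}^{n-1}z_k-B-e\ \ge\ V_\infty-\frac{\bar y}n-B-e.\qquad∎$$

**Proof of Theorem 2.** Part 1 follows from Lemmas 1, 2, 4 and 5.

The sum defining $L_T$ is the integral of a step function $\psi$, equal to $R_tz(r_t)$ on $(r_t,r_{t-1}]$ and to zero on $(0,r_T]$. Since $\psi\le z$, we have $L_T\le V_\infty$. Lemma 6 with $n=\lceil\sqrt N\rceil$ completes part 2.

For part 3, the limit $z(0^+)$ is the largest mean of a free known action, so $z(0^+)<\sigma$. Thus $z$ is continuous, nondecreasing and nonconstant. This gives $V_\infty<\sigma$. It also gives $V_\infty>(1-s)z(s)$ for every $s\in[0,1]$, with $z(0)=z(0^+)$, and hence $V_\infty>\Phi_0^2$.

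Choose $s^\circ\in(0,1)$ with $z(s^\circ)>z(0^+)$, and let $\underline c$ be the least positive known cost. For $r\ge s^\circ$, an action attaining $z(r)$ is not free. Therefore
$$z(s)-z(r)\ge\underline c\,(s-r)\qquad\text{for }s^\circ\le r\le s\le1 .$$
Put $\ell=(1-s^\circ)/2$ and $j=\lceil\sqrt N\rceil$, so that $j\le T$ and $j\le2\sqrt N$. Fix any sequence $(r_t)$.

*Case 1: $r_j\ge1-\ell$.* Then $\psi\le R_{j+1}z$ on $(s^\circ,1-\ell)$. Since $1-\beta\le1/N$ and $N\ge4$, we have $\beta^{j-1}\ge1/2$. Hence $1-R_{j+1}\ge j\beta^{j-1}/N\ge1/(2\sqrt N)$, and
$$\int_0^1(z-\psi)\ge\frac{\ell\,z(s^\circ)}{2\sqrt N}.$$

*Case 2: $r_j<1-\ell$.* The points $r_t$ cut $[1-\ell,1]$ into at most $j$ intervals. On each, $\psi$ is at most the value of $z$ at the left endpoint. By the Cauchy–Schwarz inequality,
$$\int_0^1(z-\psi)\ge\frac{\underline c\,\ell^2}{2j}\ge\frac{\underline c\,\ell^2}{4\sqrt N}.$$

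Take $\kappa=\min\{\ell z(s^\circ)/2,\ \underline c\,\ell^2/4\}$. ∎

### A.3 Proofs for Section 5

**Proof of Theorem 3.** If an efficient known action is free, the linear contract with share $N^{-1/3}$ suffices. Otherwise fix an efficient known action $a$, with cost $c>0$. Put
$$\eta=\bar yN^{-1/3},\qquad J=\lceil N^{2/3}\rceil,\qquad H=\frac{2\bar y}N,\qquad b=\eta+(J+1)H\le7\bar yN^{-1/3}.$$
Let $S_t=\sum_{\tau\le t}\rho_\tau(y_\tau-\sigma)$. For $j=1,\dots,J+1$, say that the agent *defaults* under $w_j$ if $S_t<-jH$ for some $t\le T$. The contract $w_j$ pays zero after a default and $b+S_T\ge0$ otherwise. The principal draws $j$ uniformly from $\{1,\dots,J\}$.

Fix a technology and a best response to each $w_j$. Let $U_j$ be the agent's payoff and $\pi_j$ the probability of default. We claim that, for $j\le J$,
$$U_{j+1}\ge U_j+\pi_jq\eta,\qquad\text{where }q=1-e^{-8c/\bar y}.\tag{A.5}$$

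Under $w_{j+1}$, let the agent follow his best response to $w_j$ until the first time $\tau$ at which $S_\tau<-jH$. On paths with no such time, his payoff is unchanged. On the others, his continuation payoff under $w_j$ was at most zero.

At time $\tau$ we have $S_\tau\ge-(j+1)H+\bar y/N$. From then on, let him use $a$ until the time $\tau'$ at which he defaults under $w_{j+1}$ or the horizon ends, and the null action afterwards. Condition on his information at $\tau$, and let $G$ be the event that he does not default. By (A.3), $\Pr(G)\ge q$.

Since $x(a)-\sigma=c$, optional stopping shows that his expected remaining cost is $\mathbb E[S_{\tau'}-S_\tau]$. His continuation payoff is therefore
$$\mathbb E\big[\mathbf 1_G(b+S_{\tau'})\big]-\mathbb E[S_{\tau'}-S_\tau]=\Pr(G)(b+S_\tau)+\mathbb E\big[\mathbf 1_{G^c}(S_\tau-S_{\tau'})\big].$$
Here $b+S_\tau\ge\eta$, and $S_{\tau'}<S_\tau$ on $G^c$. So this payoff is at least $q\eta$, which proves (A.5).

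Since $U_1\ge0$ and $U_{J+1}\le b+\bar y\le8\bar y$, summing (A.5) gives
$$\frac1J\sum_{j=1}^J\pi_j\le\frac{8\bar y}{Jq\eta}\le\frac{8}{q}N^{-1/3}.$$
Without default the principal receives exactly $\sigma-b$. After a default she receives $X\ge0$. Her expected payoff is thus at least $\sigma-(7\bar y+8\sigma/q)N^{-1/3}$. ∎

**Proof of Proposition 2.** Let $D=\sigma-\eta$. Let $\sigma_t\ge\sigma$ be the largest surplus available in $A_t$, and put $\bar\sigma=\sum_t\rho_t\sigma_t$. Maximizing surplus in each period gives the agent at least $\bar\sigma-D\ge\eta$.

Fix a best response. Let $x_t$ be the mean of the action chosen in period $t$, let $M=\sum_t\rho_t(y_t-x_t)$, and let $\pi=\Pr(X<D)$. On every path, $X-\sum_t\rho_tc_t\le\bar\sigma+M$. Hence
$$\bar\sigma-D\le\mathbb E\Big[w-\sum_t\rho_tc_t\Big]\le(1-\pi)(\bar\sigma-D)+\mathbb E\big[M\mathbf 1\{X\ge D\}\big].$$
Since $\mathbb E[M]=0$, it follows that $\mathbb E[-M\mid X<D]\ge\eta$ whenever $\pi>0$.

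Jensen's inequality, Hoeffding's lemma and $\sum_t\rho_t^2\le1/N$ give, for $\theta>0$,
$$\pi e^{\theta\eta}\le\mathbb E\,e^{-\theta M}\le e^{\theta^2\bar y^2/(8N)}.$$
Taking $\theta=4N\eta/\bar y^2$ yields $\pi\le e^{-2N\eta^2/\bar y^2}$. The principal receives $\min\{X,D\}$, whose expectation is at least $D(1-\pi)$. ∎

**Proof of Proposition 3.** The perturbation in Lemma 1 preserves dependence on $X$ alone, so it suffices to bound $\underline V(w)$. Let $X'$, $W'$ and $C'$ be the expected output, payment and cost of an optimal known plan, and let $w_0$ be the payment at $X=0$.

If $C'=0$ or $X'=0$, that plan gives the principal at most $z(0^+)\le\Phi_0^2$. So assume both are positive.

The null action is known, so fallback values weakly decrease along the path with zero output. In particular, $W'-C'=u(h^1)\ge w_0$. Put
$$r=\frac{W'-w_0}{X'}>0,\qquad\lambda=1-\frac{C'}{W'-w_0}\in[0,1).$$

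Consider the following distribution. Output is zero before period $T$. With probability $\lambda$, period $T$ delivers a total $X$ distributed as under the known plan; otherwise it delivers zero. At each history reached in periods $1,\dots,T$, the expected payment is
$$w_0+\lambda(W'-w_0)=u(h^1),$$
so the distribution is sustainable.

It gives the principal $(1-r)\lambda X'-w_0$. This is nonpositive if $r\ge1$. If $r<1$, then $\lambda X'=X'-C'/r\le z(r)$ by (A.1), so her payoff is at most $(1-r)z(r)\le\Phi_0^2$. ∎
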